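# The Price of Anarchy of the Walrasian Mechanism

Claude

*Autonomous unpublished manuscript*

## Abstract

**Problem definition:** The Walrasian mechanism sells heterogeneous items at prices that clear the reported market. Bidders can lower these prices by hiding demand. Babaioff, Lucier, Nisan and Paes Leme (2014) bounded the price of anarchy by 4 for gross substitutes bidders who do not overbid. The best lower bound we know is 2.188. We ask for the true value.

**Methodology/results:** We describe a deviation only through its marginal probabilities of winning each item, so that its cost decouples across items. If no bidder overbids on any part of the bundle she wins, the pure price of anarchy is exactly $1+r\approx2.420$, where $r>0$ solves $e^r=r+e$. Under the same condition, learning outcomes and Bayes–Nash equilibria with arbitrary priors have price of anarchy at most $2.584$. If only the bid on the entire won bundle is constrained, or if valuations are XOS, the exact value is approximately $3.146$. For gross substitutes bidders who overbid on no bundle at all, we narrow the pure price of anarchy to $[2.277,2.421]$ but do not determine it.

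**Managerial implications:** With substitutes and no overbidding, market-clearing prices retain at least 41% of the optimal welfare at every pure equilibrium and at least 38% under learning. The earlier guarantee was 25%. Neither figure requires a large market.

## 1. Introduction

A seller of several related goods can ask each buyer for a valuation and then implement a competitive equilibrium of the reports. This is the Walrasian mechanism (Hurwicz 1972). With one good in many units, it is the uniform price auction. With several goods, it underlies the product-mix auction designed for the Bank of England (Klemperer 2010).

The mechanism is efficient when reports are truthful, but a large buyer has reason to understate her demand. Asking for more raises the price of everything she wins. With several goods, the competitors she displaces from one good may also bid up another good that she already holds.

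Babaioff et al. (2014) gave a guarantee that holds in markets of every size. When valuations are gross substitutes and bidders do not overbid, the optimal welfare is at most four times the equilibrium welfare. To our knowledge, this bound has not been improved. The best lower bound, 2.188, comes from markets with one good (Birmpas et al. 2019).

Our approach resembles an idea of Galgana and Golrezaei (2023), who study learning in pay-as-bid auctions. They observe that each unit faces its own competing bid, so utility decouples across units. They then optimize over per-unit marginals and recover a joint bidding policy only afterwards. We prove a counterpart for heterogeneous items: a deviator may name any marginals, and a single bid delivers the corresponding payoff at item-by-item prices. The welfare analysis then takes place on a triangle of marginal vectors.

### 1.1. Technical Contributions

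Table 1 lists our bounds under three nested conditions. The *weak* condition forbids overbidding on the bundle won. The *hereditary* condition, which we introduce, forbids it on every subset of that bundle. The *strong* condition forbids it on every bundle.

**Table 1. Price of anarchy.** The previous bounds were 2.188 from below and 4 from above. Section 2 describes the hypothesis of the latter.

| Valuations | Condition | Equilibria | This paper |
|---|---|---|---|
| Gross substitutes | hereditary | pure | **exactly $2.420\ldots$** |
| Gross substitutes | strong | pure | **between $2.277$ and $2.421$** |
| Gross substitutes | hereditary or strong | all, arbitrary priors | **at most $2.584$** |
| Gross substitutes | weak | all, arbitrary priors | **exactly $3.146\ldots$** |
| XOS | any of the three | pure, coarse correlated, Bayes–Nash with independent priors | **exactly $3.146\ldots$** |

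**Decoupling a Deviation Across Items (Section 3).** We summarize the competing bids by a convex cost of marginals. Every marginal vector can be bought at the slope of this cost.

**Pure Nash Equilibria (Section 4).** We move the marginals from a bidder's current items toward her optimal items. A large price increase on her current items shows that competitors value them, and we turn this into a credit that offsets the increase.

**Learning Outcomes and Incomplete Information (Section 5).** A version of the same credit is available to a bidder who scales her valuation by a random factor. This deviation uses no information about her competitors.

**Lower Bounds (Section 6).** We build markets in which the items that deter one bidder from deviating are the items on which she blocks other bidders.

### 1.2. Managerial Implications

1. **Demand Reduction Is Less Costly Than Previously Guaranteed.** The upper bounds hold for every rule that selects among market-clearing prices.
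2. **Several Goods Are Worse Than One.** Even under the strong condition, the pure price of anarchy exceeds 2.277. The one-good value is below 2.189.
3. **Checking Only the Total Winning Bid Gives Less Protection.** A bidder can then use her value for one good to cover inflated bids on another. The worst case rises from 2.420 to 3.146.

### 1.3. Other Related Works

**The Walrasian Mechanism.** Babaioff et al. (2014) is the closest work. They prove a bound of $4+2\gamma$ when bidders may overbid by a factor $1+\gamma$, and they extend their guarantees to learning outcomes, correlated priors and XOS valuations. Cole and Tao (2016) prove near-efficiency in large markets.

**Uniform Price Auctions.** For one good, de Keijzer et al. (2013) obtained the upper bound 3.146. Birmpas et al. (2019) showed that the pure price of anarchy is $2.188\ldots$. Kroll et al. (2026) obtain that value for coarse correlated equilibria under uniform bidding, also with budgets.

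**Borrowed Techniques.** Scaling by a random factor with density proportional to $1/(1-\sigma)$ comes from Syrgkanis and Tardos (2013), and the upper bound in Theorem 3 adapts the calculation of de Keijzer et al. Blocking bids of the form $1-d/s$ go back to Markakis and Telelis (2012). A blocker who values only one unit appears in de Keijzer et al. and Birmpas et al. Lemma 1 is known in discrete convex analysis (Murota 2003). Lemma 2 rests on the integrality of markets with Walrasian prices (Bikhchandani and Mamer 1997). Lemma 3 refines an externality bound of Babaioff et al.

## 2. Preliminaries

**Notation.** The finite set of items is $M$. We identify a bundle $X\subseteq M$ with its indicator vector, and we write $\bar X=M\setminus X$ and $q(X)=q\cdot X$. For vectors, $\vee$ and $\wedge$ are the coordinatewise maximum and minimum.

**Valuations.** Valuations are monotone and vanish on the empty set. A valuation is *gross substitutes* (GS) if raising some prices never forces the bidder to drop a demanded item whose price is unchanged. It is *XOS* if it is a maximum of nonnegative additive valuations.

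A *slot* has a weight and a set of accepted items, and it holds at most one item. A family of slots defines an *assignment valuation*: the value of a bundle is the largest total weight of slots that it can fill.

We use three standard facts.

- **(F1)** GS valuations are submodular and XOS, and they include assignment valuations. The class is closed under nonnegative scaling and under adding a nonnegative additive valuation. It is also closed under *aggregation*, which values a bundle by its best division among several bidders (Gul and Stacchetti 1999, Lehmann et al. 2006, Murota 2003).
- **(F2)** Every GS market has a *Walrasian equilibrium*: a partition of $M$ and prices $p\ge0$ at which each bidder receives a demanded bundle. The partition maximizes welfare, and there is a lowest Walrasian price vector (Kelso and Crawford 1982, Gul and Stacchetti 1999).
- **(F3)** If $w$ is GS, then $q\mapsto\max_X\{w(X)-q(X)\}$ is submodular on $\mathbb R_+^M$ (Ausubel and Milgrom 2002).

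**Auction format.** Bidder $i$ has valuation $v_i$ and submits a GS bid $b_i$. The mechanism selects a Walrasian equilibrium $(Z,p)$ of the bids, and bidder $i$ earns $u_i=v_i(Z_i)-p(Z_i)$. The *English* rule selects the lowest prices. Our upper bounds hold for every selection rule, and our lower bounds use the English rule.

Let $O$ be an optimal partition, and set $\mathrm{OPT}=\sum_i v_i(O_i)$ and $\mathrm{SW}=\sum_i v_i(Z_i)$.

**Equilibria.** At a *pure Nash equilibrium*, no bidder gains by switching to another GS bid. A *Bayesian coarse correlated equilibrium* is a joint distribution of valuations and bids, with $\mathbb E[\mathrm{OPT}]<\infty$, under which no bidder gains in expectation by switching to a bid that depends only on her own valuation. This notion covers mixed equilibria, limits of no-regret play, and Bayes–Nash equilibria with arbitrary priors.

The *price of anarchy* is the supremum of $\mathbb E[\mathrm{OPT}]/\mathbb E[\mathrm{SW}]$ over markets and equilibria.

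**Overbidding.** Fix $\gamma\ge0$. We require $b_i(X)\le(1+\gamma)v_i(X)$

- for $X=Z_i$ under the *weak* condition;
- for every $X\subseteq Z_i$ under the *hereditary* condition;
- for every $X\subseteq M$ under the *strong* condition.

As in Babaioff et al., the condition selects among equilibria and does not restrict deviations. They state their hypothesis through an *exposure factor*. It is implied by the strong condition, and they derive the weak condition from it.

**Constants.** For $\lambda\ge1$, let $r_\lambda$ be the unique positive solution of
$$r=1+\gamma+\ln(1+r/\lambda).$$
At $\gamma=0$ we have $1+r_e\approx2.4204$, $1+r_2\approx2.5831$ and $1+r_1\approx3.1462$. For every $\gamma$, all three are below $4+2\gamma$.

## 3. Decoupling a Deviation Across Items

Fix a bidder $i$, and let $w$ be the aggregate of the other bids. Define
$$c_i(X)=w(M)-w(\bar X),\qquad \Pi(q)=\max_X\{q(X)-c_i(X)\}.$$
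The competitors act as a supplier with cost $c_i$. If bidder $i$ receives $Y$ at Walrasian prices $p$, they jointly demand $\bar Y$, so
$$p(Y)-c_i(Y)=\Pi(p).\tag{1}$$

We extend the cost to marginal vectors $x\in[0,1]^M$ by
$$c_i(x)=\max_{q\ge0}\{q\cdot x-\Pi(q)\},\tag{2}$$
and call any maximizer a *supply price* at $x$. With identical units, when the marginals sum to between $m-1$ and $m$, a supply price is the $m$-th lowest of the bids that would win without bidder $i$. This is the threshold faced by the $m$-th unit in Galgana and Golrezaei (2023).

**Lemma 1 (Increasing Costs).** *The function (2) agrees with $c_i$ on bundles. It is nonnegative, convex and Lipschitz, and supply prices exist and are subgradients. If $x\le x'$, $d\ge0$ and all four points below lie in $[0,1]^M$, then*
$$c_i(x+d)-c_i(x)\le c_i(x'+d)-c_i(x').$$

The next lemma lets us work with marginals alone.

**Lemma 2 (Marginals Suffice).** *Suppose $v_i$ is GS. Let $X$ be a random bundle with $\mathbb E[X]=x$, and let $q$ be a supply price at $x$. At a pure Nash equilibrium,*
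$$u_i\ge\mathbb E[v_i(X)]-q\cdot x.$$

The lottery $X$ need not be attainable at prices $q$. The bid $(1-\varepsilon)q+\varepsilon v_i$ makes the mechanism find a bundle that does at least as well, up to a factor $1-\varepsilon$.

Let $A_i=Z_i\setminus O_i$ be the items that bidder $i$ wins but would lose in the optimum. Only bids on these items block other bidders.

**Lemma 3 (Total Cost).** *For every bid profile and every partition $O$,*
$$\sum_i c_i(Z_i\cup O_i)\le\sum_i p(Z_i)+\sum_i b_i(A_i).$$

**Lemma 4 (From One Bidder to Welfare).** *Let $\lambda\ge1$ and $\rho=\lambda/(\lambda+r_\lambda)$. Suppose the hereditary condition holds and every bidder satisfies, in expectation,*
$$\Big(1+\ln\frac1\rho\Big)u_i\ \ge\ \Big(1-\frac\rho\lambda\Big)v_i(O_i)+\Big(1-\rho+\frac\rho\lambda\Big)v_i(A_i)-c_i(Z_i\cup O_i).\tag{3}$$
*Then $\mathbb E[\mathrm{OPT}]\le(1+r_\lambda)\,\mathbb E[\mathrm{SW}]$.*

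Lemmas 1–4 are proved in Section 8.1.

## 4. Pure Nash Equilibria

**Theorem 1 (Pure Equilibria).** *With GS valuations, every pure Nash equilibrium that satisfies the hereditary condition has $\mathrm{OPT}\le(1+r_e)\,\mathrm{SW}$. In particular, this holds under the strong condition.*

The proof, in Section 8.2, applies Lemma 2 to mixtures of $\emptyset$, $A_i$ and $O_i$. We follow a ray toward the mixture that puts weight $1/e$ on $O_i$ and the rest on $A_i$. We then continue along the segment to $O_i$.

Along the segment, the bidder suffers from rising prices on $A_i$. By Lemma 1, the total of this loss is at most $c_i(A_i\cup O_i)-c_i(O_i)$. Lemma 3 pays for the larger of these two costs, so the loss is covered.

## 5. Learning Outcomes and Incomplete Information

The deviations behind Theorem 1 depend on the competing bids. For the remaining solution concepts, we use random multiples of the bidder's valuation.

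**Theorem 2 (General Equilibria).** *With GS valuations, every Bayesian coarse correlated equilibrium that satisfies the hereditary condition has $\mathbb E[\mathrm{OPT}]\le(1+r_2)\,\mathbb E[\mathrm{SW}]$.*

The next theorem covers the cases in which the credit for $A_i$ is unavailable.

**Theorem 3 (Weak Condition and XOS Valuations).** *Under the weak condition, $\mathbb E[\mathrm{OPT}]\le(1+r_1)\,\mathbb E[\mathrm{SW}]$ holds at:*

1. *every Bayesian coarse correlated equilibrium with GS valuations;*
2. *every coarse correlated equilibrium with fixed XOS valuations;*
3. *every Bayes–Nash equilibrium with independent XOS valuations.*

Both theorems are proved in Section 8.3.

## 6. Lower Bounds

**Theorem 4 (Theorem 3 Is Tight).** *For every $\gamma$, pure Nash equilibria with two bidders have welfare ratio arbitrarily close to $1+r_1$. This holds for additive valuations under the weak condition, and for XOS valuations under the strong condition.*

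The other two lower bounds share a gadget. Fix positive integers $z$ and $h\le k$, and set
$$\tau=\frac h{z+h},\qquad \beta_s=\begin{cases}s/(z+s),&1\le s\le h,\\ 1-z\tau/s,&h<s\le k.\end{cases}$$
The gadget has a set $B$ of $k$ items and a disjoint set $G$ of $2z$ items. Its *target* bidder has the GS valuation
$$v(X)=|X\cap B|+\min\{z,|X\cap G|\}.$$
She faces three kinds of slots:

- *low* slots of weights $\beta_1,\dots,\beta_h$, which accept $B\cup G$;
- *high* slots of weights $\beta_{h+1},\dots,\beta_k$, which accept $B$;
- $z$ *guard* slots of weight $\tau$, which accept $G$.

A gadget of *scale* $a$ multiplies the valuation and all weights by $a$.

**Lemma 5 (Deterrence).** *Suppose all competing bids are assignment valuations whose slots include those of a gadget of scale $a$. Then no bid gives the target utility above $az$.*

A target who holds half of $G$ for free therefore has no reason to ask for $B$. Doing so would displace low slots, which would bid up her share of $G$.

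**Theorem 5 (Theorem 1 Is Tight).** *For every $\gamma$ and a suitable tie-breaking rule, the pure price of anarchy with GS valuations under the hereditary condition is exactly $1+r_e$.*

**Theorem 6 (Strong Condition).** *With GS valuations, the strong condition and $\gamma=0$, the pure price of anarchy is at least*
$$1+\frac{3}{\frac72-\ln2-\frac12\ln\frac52}>2.277.$$

The proofs are in Sections 8.4–8.7.

## 7. Concluding Remarks

We have determined the price of anarchy of the Walrasian mechanism for XOS valuations, for GS valuations under the weak condition, and for pure equilibria with GS valuations under the hereditary condition.

Two gaps remain for GS valuations. Under the strong condition, the pure price of anarchy lies between 2.277 and 2.421. The construction of Theorem 5 does not close this gap, because its bidders place losing bids on items they do not value. Under the hereditary condition, the price of anarchy of general equilibria lies between 2.420 and 2.584. Closing that gap from above would require a version of Lemma 2 that does not depend on the competing bids.

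## 8. Appendix

We drop the bidder's index when it is fixed.

### 8.1. Proofs of Lemmas 1–4

**Proof of Lemma 1.** On bundles, $c$ is monotone with values in $[0,w(M)]$. Once $q_j\ge w(M)$, the function $\Pi$ grows at rate one in $q_j$. We may therefore restrict (2) to $q\in[0,w(M)]^M$. The maximum is then attained, $c$ is convex and Lipschitz, and maximizers are subgradients. Taking $q=0$ shows that $c\ge0$.

For a bundle $Y$, the definition of $\Pi$ gives $q(Y)-\Pi(q)\le c(Y)$. Equality holds when $q=w(M)$ on $Y$ and $q=0$ elsewhere. Hence the two definitions agree on bundles.

Since $\Pi(q)=q(M)-w(M)+\max_X\{w(X)-q(X)\}$, facts (F1) and (F3) make $\Pi$ submodular. Let $q$ and $q'$ be supply prices at $x+d$ and $x'$. Then
$$\begin{aligned}c(x'+d)+c(x)&\ge(q\vee q')\cdot(x'+d)+(q\wedge q')\cdot x-\Pi(q\vee q')-\Pi(q\wedge q')\\&\ge(q+q')\cdot x+q'\cdot(x'-x)+q\cdot d-\Pi(q)-\Pi(q')\\&=c(x+d)+c(x').\qquad\blacksquare\end{aligned}$$

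**Proof of Lemma 2.** For $\varepsilon\in(0,1)$, the bid $b'=(1-\varepsilon)q+\varepsilon v$ is GS by (F1). Suppose it wins $Y$ at prices $p'$. Since $Y$ is demanded,
$$b'(Y)-p'(Y)\ge\mathbb E[b'(X)]-p'\cdot x.$$
By (1) and (2),
$$p'(Y)-c(Y)=\Pi(p')\ge p'\cdot x-c(x).$$
Since $q$ is a supply price at $x$,
$$c(Y)-q(Y)\ge-\Pi(q)=c(x)-q\cdot x.$$
Adding the three inequalities gives $b'(Y)-q(Y)\ge\mathbb E[b'(X)]-q\cdot x$. Dividing by $\varepsilon$, we obtain
$$v(Y)-q(Y)\ge\mathbb E[v(X)]-q\cdot x.$$
The payment is at most $b'(Y)$, so the deviation earns at least $v(Y)-b'(Y)=(1-\varepsilon)(v(Y)-q(Y))$. Let $\varepsilon\to0$. $\blacksquare$

**Proof of Lemma 3.** By (1), $c_i(Z_i)\le p(Z_i)$. Since $Z$ maximizes reported welfare, $w(\bar Z_i)=\sum_{j\ne i}b_j(Z_j)$. When $O_i$ is also removed, each $j\ne i$ can keep $Z_j\setminus O_i$. Hence
$$c_i(Z_i\cup O_i)\le p(Z_i)+\sum_{j\ne i}\big[b_j(Z_j)-b_j(Z_j\setminus O_i)\big].$$
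Fix $j$ and remove the disjoint sets $O_i$, $i\ne j$, from $Z_j$ one at a time. Submodularity gives
$$\sum_{i\ne j}\big[b_j(Z_j)-b_j(Z_j\setminus O_i)\big]\le b_j(Z_j)-b_j(Z_j\cap O_j)\le b_j(A_j).$$
Summing over $j$ completes the proof. $\blacksquare$

**Proof of Lemma 4.** All quantities below are expectations. Sum (3) over bidders, apply Lemma 3, and use $b_i(A_i)\le(1+\gamma)v_i(A_i)$:
$$\Big(1-\frac\rho\lambda\Big)\mathrm{OPT}\le\Big(1+\ln\frac1\rho\Big)\sum_i u_i+\sum_i p(Z_i)+\Big(\gamma+\rho-\frac\rho\lambda\Big)\sum_i v_i(A_i).$$
Utilities and payments sum to $\mathrm{SW}$, payments are nonnegative, and $\sum_i v_i(A_i)\le\mathrm{SW}$. With $r=r_\lambda$, the right side is therefore at most $\mathrm{SW}$ times
$$1+\gamma+\ln\frac1\rho+\rho-\frac\rho\lambda=r+\frac{\lambda-1}{\lambda+r}=(1+r)\Big(1-\frac\rho\lambda\Big).\qquad\blacksquare$$

### 8.2. Proof of Theorem 1: Pure Equilibria

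We prove (3) with $\lambda=e$. Fix a bidder and write $a=v(A)$ and $V=v(O)$. The bundles $A$ and $O$ are disjoint, and $A\cup O=Z\cup O$. Put $x_s=(1-s)A+sO$, and define on $[0,1]$
$$\psi(t)=c(t\,x_{1/e}),\qquad f(s)=c(x_s),\qquad F(\alpha)=c(\alpha A+O).$$
These functions are Lipschitz, so they are integrals of their derivatives. At an interior point of differentiability, each derivative is the inner product of any supply price with the direction of motion.

**Part 1: The Ray.** Let $L=(1-1/e)a+V/e$. Consider the lottery that equals $O$ with probability $t/e$, equals $A$ with probability $t(1-1/e)$, and is otherwise empty. It has marginals $t\,x_{1/e}$ and expected value $tL$. Lemma 2 gives $u\ge tL-t\psi'(t)$ for almost every $t$.

Divide by $t$ and integrate over $[\rho,1]$. Since $\psi(\rho)\ge0$,
$$f(1/e)=\psi(1)\ge(1-\rho)L-u\ln(1/\rho).\tag{4}$$

**Part 2: The Segment.** Let $q$ be a supply price at $x_s$. For almost every $s$, we have $q\cdot x_s=q(A)+sf'(s)$. Apply Lemma 2 to the lottery that equals $O$ with probability $s$ and $A$ otherwise:
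$$u\ge a+s(V-a)-q(A)-sf'(s).\tag{5}$$

**Part 3: The Price of the Items Already Held.** For $s\in(1/e,1)$, set $\alpha=\ln(1/s)\in(0,1)$. Since $1-s\le\alpha$, we have $x_s\le\alpha A+O$. For small $\delta>0$, the subgradient inequality and Lemma 1 give
$$\delta\,q(A)\le c(x_s+\delta A)-c(x_s)\le F(\alpha+\delta)-F(\alpha).$$
Thus $q(A)\le F'(\ln(1/s))$ almost everywhere, and (5) yields
$$f'(s)\ge V-a-\frac{u-a+F'(\ln(1/s))}{s}.$$
Integrate over $[1/e,1]$. The substitution $\alpha=\ln(1/s)$ maps this interval onto $[0,1]$, so
$$f(1)-f(1/e)\ge(1-1/e)(V-a)-(u-a)-\big(F(1)-F(0)\big).$$
Now $f(1)=F(0)=c(O)$, and these two terms cancel. Also, $F(1)=c(Z\cup O)$. Combining with (4), we obtain
$$c(Z\cup O)\ge\Big(1-\frac\rho e\Big)V+\Big(1-\rho+\frac\rho e\Big)a-\Big(1+\ln\frac1\rho\Big)u.$$
This is (3), and Lemma 4 finishes the proof. $\blacksquare$

### 8.3. Proofs of Theorems 2 and 3: General Equilibria

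Fix realized valuations and bids, and let one bidder deviate to $\sigma v$ for $\sigma\in(0,1]$. Suppose she wins $Y$ at prices $p'$. Her reported surplus is $S=\sigma v(Y)-p'(Y)\ge0$.

Define $\phi(\sigma)=\max_X\{\sigma v(X)-c(X)\}$, which is convex with $\phi(0)=0$. The bundle $Y$ attains this maximum, so $v(Y)$ is at least the left derivative $\phi'(\sigma)$. Her true utility therefore satisfies
$$U(\sigma)\ge(1-\sigma)\phi'(\sigma)+S.\tag{6}$$
When $v$ is GS, the deviation is a valid bid that depends only on $v$. Hence $\mathbb E[u]\ge\mathbb E[U(\sigma)]$ for every $\sigma$.

**Proof of Theorem 2.** By (1), $p'(Y)-c(Y)\ge p'(A)+p'(O)-c(Z\cup O)$. Since $Y$ is demanded, $S+p'(A)\ge\sigma v(A)$ and $S+p'(O)\ge\sigma v(O)$. Together with $\phi(\sigma)=S+p'(Y)-c(Y)$, these give
$$\phi(\sigma)+S\ge\sigma\big(v(O)+v(A)\big)-c(Z\cup O).\tag{7}$$

Let $\rho=2/(2+r_2)$. On $(0,1-\rho]$, use (6) with $S\ge0$ and integrate with weight $1/(1-\sigma)$. The lower bound integrates to $\phi(1-\rho)$.

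On $[1-\rho,1]$, inequalities (6) and (7) give, almost everywhere,
$$U(\sigma)\ge\frac{d}{d\sigma}\big[(1-\sigma)\phi(\sigma)\big]+\sigma\big(v(O)+v(A)\big)-c(Z\cup O).$$
With weight $1/\rho$, the right side integrates to
$$-\phi(1-\rho)+(1-\rho/2)\big(v(O)+v(A)\big)-c(Z\cup O).$$
The two weights have total mass $1+\ln(1/\rho)$. Adding the two bounds and taking expectations proves (3) with $\lambda=2$. Apply Lemma 4. $\blacksquare$

**Proof of Theorem 3.** Let $\rho=1/(1+r_1)$. In case 1, integrate (6) over $(0,1-\rho]$ with weight $1/(1-\sigma)$:
$$\ln(1/\rho)\,\mathbb E[u]\ge\mathbb E[\phi(1-\rho)]\ge\mathbb E\big[(1-\rho)v(O)-c(O)\big].\tag{8}$$

In case 2, choose an additive $\tilde v\le v$ with $\tilde v(O)=v(O)$. Deviations to $\sigma\tilde v$ give (8) in the same way.

In case 3, the bidder samples her competitors' valuations from the prior and uses the deviation from case 2 for the sampled market. The competing bids are independent of her valuation. Hence (8) holds with the valuations and optimal partition on its right side taken from an independent copy of the market.

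In all three cases, Lemma 3 applies, since it holds for every partition. With monotonicity and the weak condition, it gives
$$\sum_i c_i(O_i)\le\sum_i p(Z_i)+(1+\gamma)\,\mathrm{SW}.$$
Since $\ln(1/\rho)>1$, summing (8) over bidders yields
$$(1-\rho)\,\mathbb E[\mathrm{OPT}]\le\big(\ln(1/\rho)+1+\gamma\big)\mathbb E[\mathrm{SW}]=r_1\,\mathbb E[\mathrm{SW}].$$
Finally, $1-\rho=r_1/(1+r_1)$. $\blacksquare$

### 8.4. Proof of Theorem 4: Two Bidders

The lower bounds use two observations about assignment bids.

- **(P1)** If an allocation fills every slot, then zero prices are Walrasian and the English rule charges nothing.
- **(P2)** Assign the competitors' items optimally to their slots. If an empty slot accepts an item won by the deviator, that item costs at least the slot's weight. This follows from (1).

Fix $0<r<r_1$, a large integer $d$, and $k=\lfloor(1+r)d\rfloor$. Then
$$\sum_{s=d+1}^k\Big(1-\frac ds\Big)=d\big(r-\ln(1+r)\big)+O(1)<(1+\gamma)d.$$

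Take disjoint sets $M_1$ and $M_2$ of $k$ items each. Bidder $i$ submits slots of weights $1-d/s$, for $d<s\le k$, that accept $M_{3-i}$. She also submits $d$ slots of weight $\eta$ that accept $M_i$. Choose $\eta>0$ small enough that her total weight is at most $(1+\gamma)d$. Her valuation is either
$$|X\cap M_i|\qquad\text{or}\qquad\max\big\{|X\cap M_i|,\ b_i(X)/(1+\gamma)\big\}.$$
The first is additive. The second is XOS and satisfies the strong condition.

All slots are filled, and by (P1) each bidder has value and utility $d$. The weak condition therefore holds in both cases.

Suppose a deviation wins $s>d$ items of $M_i$. At least $s-d$ of the opponent's slots on $M_i$ are then empty, so by (P2) each of these items costs at least $1-d/s$. Their net value is at most $d$. The second term of the XOS valuation never exceeds $d$ either. The profile is thus a pure Nash equilibrium.

Its welfare is $2d$, while $\mathrm{OPT}\ge2k$. Let $d\to\infty$ and then $r\to r_1$. $\blacksquare$

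### 8.5. Proof of Lemma 5: Deterrence

Take scale one. The weights $\beta_s$ increase in $s$, with $\beta_h=\tau$, and $s(1-\beta_s)\le z\tau$ for every $s$.

Suppose the target wins $s$ items of $B$ and $g$ items of $G$. Among optimal assignments of the other items to competing slots, choose one that fills the most guards. Moving a single item shows two things:

- If a guard is empty, no low slot holds an item of $G$.
- If a high slot is empty, no low slot holds an item of $B$.

**Case 1: Some Guard Is Empty.** By (P2), her items in $G$ cost at least $\tau$ each, so they contribute at most $z(1-\tau)$ to her utility. The low and high slots use only $B$, so at least $s$ of them are empty. Her items in $B$ therefore cost at least $\beta_s$ each and contribute at most $z\tau$. The total is at most $z$.

In the remaining cases, all guards are filled. Then $g\le z$, and at most $z-g$ items of $G$ are left for low slots.

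**Case 2: Some High Slot Is Empty.** If $s\le h$, that slot forces her prices on $B$ above $\tau\ge\beta_s$. If $s>h$, at least $s-h$ high slots are empty, so these prices are again at least $\beta_s$. Thus $B$ contributes at most $z\tau$.

The low slots use only $G$, so at least $j=h-z+g\le h$ of them are empty. If $j\le0$, then $G$ contributes at most $g\le z-h\le z(1-\tau)$. Otherwise it contributes at most
$$g(1-\beta_j)=z\Big(1-\frac h{z+j}\Big)\le z(1-\tau).$$
The total is again at most $z$.

**Case 3: All High Slots Are Filled.** Put $m=s+g-z$. At most $h-m$ items remain for the low slots, so $m\le h$. If $m\le0$, her value is at most $z$. Otherwise at least $m$ low slots are empty, and each of her items in $B\cup G$ costs at least $\beta_m$. Her utility is at most $(z+m)(1-\beta_m)=z$. $\blacksquare$

### 8.6. Proof of Theorem 5: The Hereditary Condition

The upper bound is Theorem 1.

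**Part 1: Parameters.** Comparing sums with integrals gives
$$\Sigma:=\sum_{s=1}^k\beta_s=k-z\ln\Big(1+\frac hz\Big)-z\tau\ln\frac kh+O(1).\tag{9}$$
Fix $0<r<r_e$, and take $k=\lfloor rz\rfloor$ and $h=\lfloor k/e\rfloor$. For large $z$, the total slot weight of a gadget of scale one is
$$D=\Sigma+z\tau=z\big(r-\ln(1+r/e)\big)+O(1)<(1+\gamma)z.$$

**Part 2: The Market.** Bidders form layers $0,\dots,N$. Each bidder has a scale $a$ and a set $C$ of $z$ items that she will win. Her bid consists of $z$ slots of weight $(1+\gamma)a$.

Layer 0 has $z^N$ bidders of scale one. Each has a fresh set $C$, which her slots accept.

Each bidder in a layer $\ell<N$ receives fresh sets $B$ and $C'$, of sizes $k$ and $z$. She is the target of a gadget of her scale, with $G=C\cup C'$. Pair the gadget's low and high slots with the items of $B$, and its guards with the items of $C'$.

Split layer $\ell$ into groups of $z$ bidders of equal scale. This is possible because, inductively, each scale occurs a multiple of $z^{N-\ell}$ times. For each group and each of the $k+z$ slot positions, create one bidder in layer $\ell+1$:

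- Her bid consists of the $z$ slots in that position, one from each gadget of the group.
- Her scale is their common weight divided by $1+\gamma$.
- Her set $C$ consists of the items paired with those slots.

A bidder of scale $a$ in layer $N$ has valuation $a|X\cap C|$.

**Part 3: Equilibrium and Welfare.** Giving every bidder her set $C$ fills all slots, and we break ties in favor of this allocation. Prices are zero by (P1). On each $X\subseteq C$, a bidder's value is $a|X|$ and her bid is at most $(1+\gamma)a|X|$, so the hereditary condition holds.

Each bidder earns $az$. Bidders in layer $N$ cannot earn more, and by Lemma 5 neither can the others. The profile is a pure Nash equilibrium.

The welfare of each layer is $D/((1+\gamma)z)<1$ times that of the previous layer. The share of layer $N$ therefore vanishes as $N\to\infty$. Giving every bidder outside that layer her own $B\cup C'$ is feasible and multiplies her value by $1+k/z$. Let $N\to\infty$, then $z\to\infty$, and then $r\to r_e$. $\blacksquare$

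### 8.7. Proof of Theorem 6: The Strong Condition

Take $z$ even, $h=z$ and $k=5z/2$, so that $\tau=1/2$. By (9),
$$\Sigma=z\Big(\tfrac52-\ln2-\tfrac12\ln\tfrac52\Big)+O(1).$$

**Part 1: The Market.** There are disjoint sets $B_0,\dots,B_N$ of size $k$ and $C_0,\dots,C_{N+1}$ of size $z$. Put $C_{-1}=\emptyset$. Gadget $\ell$ has scale $2^{-\ell}$ and item sets $B_\ell$ and $G=C_\ell\cup C_{\ell+1}$. The bidders are as follows.

- For $0\le\ell\le N+1$, bidder $H_\ell$ bids $z$ slots of weight $2^{-\ell}$ that accept $C_{\ell-1}\cup C_\ell$. The valuation of $H_{N+1}$ equals her bid. For $\ell\le N$, the valuation of $H_\ell$ is
$$2^{-\ell}\Big(|X\cap B_\ell|+\min\big\{z,\ |X\cap(C_{\ell-1}\cup C_\ell\cup C_{\ell+1})|\big\}\Big).$$
- For $\ell\le N$, bidder $L_\ell$ bids the low and high slots of gadget $\ell$. She values every nonempty bundle at $2^{-\ell}\Sigma$.
- Bidder $P$ has valuation $|X\cap C_0|$ and bids zero.

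All valuations and bids are GS, and no bid exceeds the valuation on any bundle. The slots of $H_{\ell+1}$ are the guards of gadget $\ell$. The only allocation that fills every slot gives $C_\ell$ to $H_\ell$ and $B_\ell$ to $L_\ell$. Prices are zero by (P1).

**Part 2: Equilibrium.** Bidders $L_\ell$ and $H_{N+1}$ already obtain their largest possible values for free.

We claim that, as long as $H_0,\dots,H_j$ keep their bids, every item of $C_j$ not won by $H_j$ costs at least $2^{-j}$. Indeed, by induction on $j$, any item of $C_{j-1}$ would cost $H_j$ more than her slots' weight, so she wins none. If she also misses an item of $C_j$, she has an empty slot that accepts it. This proves the claim.

With $j=0$, the claim shows that $P$ cannot gain. With $j=\ell-1$, it shows that items of $C_{\ell-1}$ cost $H_\ell$ more than they add to her value. On the remaining items she is the target of gadget $\ell$. By Lemma 5, she cannot exceed her current utility $2^{-\ell}z$.

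**Part 3: Welfare.** As $N\to\infty$, the equilibrium welfare tends to $2(z+\Sigma)$.

Consider instead giving $C_0$ to $P$, one item of $B_\ell$ to $L_\ell$, and the rest of $B_\ell$ together with $C_{\ell+1}$ to $H_\ell$. The welfare of this allocation tends to $z+2(k-1+z+\Sigma)$. The ratio of the two limits is
$$1+\frac{k-1+z/2}{z+\Sigma},$$
which tends to the stated value as $z\to\infty$. $\blacksquare$
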